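\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}

\title{\textbf{An elementary proof of the maximal theorem for
nonisotropic dilations of curves and hypersurfaces of finite type}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
W.~Li proved that the maximal function associated with the curve
$(x,x^d\phi(x))$ and the dilations $(ty_1,t^dy_2)$ is bounded on
$L^p(\R^2)$ for all $p>2$, and obtained corresponding results for
hypersurfaces in $\R^3$. The difficulty is that the cinematic curvature
of the dyadic pieces of the curve tends to zero. We give a short proof of
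these theorems which quotes no local smoothing, decoupling, square
function or Kakeya estimate. On frequency sectors of aperture
$\lambda^{-1/3}$ the phase may be replaced by its quadratic Taylor
polynomial, and the small curvature then appears only as the Jacobian of
a change of the time variable. The resulting model operator is estimated
by Plancherel's theorem and one algebraic identity.
\end{abstract}

\noindent\emph{Mathematics Subject Classification}: 42B20, 42B25.\\
\emph{Key words and phrases}: maximal function, nonisotropic dilations,
cinematic curvature, biorthogonality.

\tableofcontents

\section{Introduction.}

Stein \cite{St} showed in 1976 that the spherical maximal operator is
bounded on $L^p(\R^n)$ when $n\ge3$ and $p>n/(n-1)$. The planar case, in
which $L^2$ methods just fail, was settled by Bourgain \cite{B}. Sogge
\cite{So} extended Bourgain's theorem to families of curves with
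nonvanishing \emph{cinematic curvature}, and Mockenhaupt, Seeger and Sogge
\cite{MSS1,MSS2} developed the local smoothing estimates on which most
later work rests. Using them, Iosevich \cite{I} treated isotropic
dilations of curves of finite type.

Nonisotropic dilations behave differently, since they may preserve the
curve. For the parabola with parabolic dilations, Nagel, Rivi\`ere and
Wainger \cite{NRW} obtained boundedness for every $p>1$. This article
concerns perturbations of such invariant curves, which were studied by
Li \cite{Li}.

\subsection{The problem and the main theorem in the plane.}

Let $d\ge2$ and $m\ge1$ be integers, and let $\phi$ be a smooth real
function near the origin with
\begin{equation}\label{phi}
\phi(0)\ne0,\qquad \phi^{(i)}(0)=0\quad(1\le i<m),\qquad
\phi^{(m)}(0)\ne0 .
\end{equation}
The following is the main result of \cite{Li} (Theorems 1.1 and 1.4 of the
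arXiv version).

\begin{thm}\label{plane}
There is a neighborhood $U$ of the origin such that, for every bounded
measurable $\eta$ supported in $U$, the operator
\[
\M f(y):=\sup_{t>0}\Bigl|\int_\R
f\bigl(y_1-tx,\,y_2-t^dx^d\phi(x)\bigr)\eta(x)\,dx\Bigr|
\]
satisfies $\|\M f\|_p\le C_p\|f\|_p$ for all $p>2$ and
$f\in C_0^\infty(\R^2)$.
\end{thm}

After rescaling, the part $x\approx2^{-k}$ of the curve has cinematic
curvature $\kappa\approx2^{-km}$, so the estimates of \cite{MSS2} do not
apply uniformly in $k$. Li therefore carried out the arguments of
\cite{MSS1,MSS2} anew, following the dependence on $\kappa$. This takes an
overlap estimate for a flattened cone, a Kakeya maximal inequality, a
square function estimate, and several almost orthogonality lemmas for
time-dependent phases. Related estimates had been found by Kung \cite{K}.
Later, $L^p\to L^q$ versions of the theorem were obtained in
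\cite{LW,LWZ}.

The maximal theorem needs much less. At frequency $\lambda$, it is enough
to improve the fixed-time $L^4$ bound by \emph{some} power of $\lambda$
while losing \emph{some} power of $\kappa$. We obtain such an estimate
(Theorem \ref{L4}) from two observations.

(1) Separating sectors at a fixed time by trivial orthogonality costs no
more than the fixed-time bound already allows. So it suffices to gain
inside a sector of aperture $\lambda^{-1/3}$. There the phase is quadratic
in the angle up to a harmless error. Taking its quadratic coefficient as
the new time variable, we arrive at one fixed model operator and a
Jacobian $\kappa^{-1}$.

(2) For the model operator a gain follows from five applications of a
simple biorthogonality inequality.

Apart from this we use only stationary phase in one variable,
interpolation and the Hardy--Littlewood maximal theorem. Our $L^4$
estimate has a worse power of $\lambda$ than the one in \cite{Li}, but
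this does not affect the range of $p$.

Several ingredients come from earlier work. The reduction in Section 2
follows the scheme of \cite{I,Li}. Biorthogonality in $L^4$ is due to
Fefferman \cite{F} and C\'ordoba \cite{C}, and is used for the cone in
\cite{MSS1}. Treating a thin slice of a cone like a cylinder and iterating
over angular scales is the device of Pramanik--Seeger \cite{PS} and
Bourgain--Demeter \cite{BD}; see also \cite{GWZ}. The passage from
$\ell^p$ inequalities to local smoothing is Wolff's \cite{W}; compare the
appendix of \cite{GHLR}. Approximating a phase by a model at small scales
is also familiar, see \cite{BHS,GLMX}. The contribution of this article
is the use of (1) to remove the degeneracy, together with the very short
form which (2) takes when only a small gain is required.

\subsection{The corresponding theorem in $\R^3$.}

Let $a_1,a_2,a_3>0$ with $a_3=da_2$, let $c\in\R$, and let $\phi$ satisfy
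\eqref{phi}. The next statement comprises Theorems 1.7, 1.9 and 1.11 of
\cite{Li}.

\begin{thm}\label{space}
Let $\eta$ be bounded, measurable and supported sufficiently near the
origin of $\R^2$. Then the maximal operator
\[
f\mapsto\sup_{t>0}\Bigl|\int_{\R^2}f\bigl(y_1-t^{a_1}x_1,\,y_2-t^{a_2}x_2,\,
y_3-t^{a_3}(c+x_2^d\phi(x_2))\bigr)\eta(x)\,dx\Bigr|
\]
is bounded on $L^p(\R^3)$ for $p>2$ if $c=0$, and for $p>d$ if $c\ne0$.
\end{thm}

The remaining maximal theorems of \cite{Li} concern $a_3\ne da_2$. They
are derived there directly from \cite{MSS2}, and we do not revisit them.

\subsection{Organization of the article.}

Section 2 states the $L^4$ estimate and deduces Theorem \ref{plane} from
it. The estimate is proved for the model operator in Section 3 and in
general in Section 4. Section 5 contains the proof of Theorem
\ref{space}.

\medskip\noindent\textbf{Conventions.}
We write $A\lesssim B$ for $A\le CB$, where $C$ does not depend on the
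functions being estimated, on the summation indices, or on the parameters
$\lambda,\kappa,\theta,K,S$. If also $B\lesssim A$, we write $A\approx B$.
Estimates are proved for Schwartz functions. For positive operators they
extend to nonnegative lower semicontinuous functions by monotone
approximation. Throughout,
\[
\omega=\omega(\xi):=-\xi_1/\xi_2 .
\]
The operator with Fourier multiplier $\sigma$ is $\sigma(D)$, and
$\|\sigma\|_*$ is the total variation of its convolution kernel. This norm
dominates all $L^p$ operator norms. It is unchanged by invertible linear
substitutions in $\xi$ and by factors $e^{iv\cdot\xi}$.

We fix $\psi\in C_0^\infty((-1,1))$ with $\sum_{\nu\in\Z}\psi(u-\nu)=1$,
and $\tilde\psi\in C_0^\infty((-2,2))$ equal to $1$ on $[-1,1]$. The
letter $J$ denotes a compact interval in $(0,\infty)$, and
$\chi_J\in C_0^\infty((0,\infty))$ equals $1$ on $J$.

\section{Nonisotropic dilations of curves in the plane.}

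\subsection{Auxiliary results and the $L^4$ estimate.}

We begin with three standard facts.

\begin{lem}\label{bump}
Let $G$ be smooth and supported in a compact set
$Q\subset\R\times(0,\infty)$. Then for all $\omega_0\in\R$ and
$\theta,\lambda>0$,
\[
\Bigl\|G\Bigl(\frac{\omega-\omega_0}{\theta},\frac{\xi_2}{\lambda}\Bigr)
\Bigr\|_*\le C_Q\|G\|_{C^2}.
\]
\end{lem}

\begin{proof}
The linear substitution
\begin{equation}\label{Z}
\zeta=\Bigl(\frac{\xi_1+\omega_0\xi_2}{\lambda\theta},\
\frac{\xi_2}{\lambda}\Bigr),\qquad\text{for which}\quad
\omega(\zeta)=\frac{\omega(\xi)-\omega_0}{\theta},
\end{equation}
turns the multiplier into $G(-\zeta_1/\zeta_2,\zeta_2)$. Now use
$\|\sigma\|_*\lesssim\|\sigma\|_{H^2(\R^2)}$, which follows from the
Cauchy--Schwarz inequality and Plancherel's theorem.
\end{proof}

\begin{lem}\label{orth}
Suppose that $\|\sigma_\nu\|_*\lesssim1$ and that the supports of the
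$\sigma_\nu$ have bounded overlap. Then, for $2\le p<\infty$ and $N\ge1$,
\[
\text{\rm(a)}\ \ \sum_\nu\|\sigma_\nu(D)f\|_p^p\lesssim\|f\|_p^p,\qquad
\text{\rm(b)}\ \ \Bigl\|\sum_{\nu=0}^N\sigma_\nu(D)g_\nu\Bigr\|_4^4
\lesssim N^2\sum_{\nu=0}^N\|g_\nu\|_4^4 .
\]
\end{lem}

\begin{proof}
The map in (a) is bounded from $L^p$ to $\ell^p(L^p)$ for $p=2$ and
$p=\infty$. The map in (b) has norm $O(1)$ from $\ell^2(L^2)$ to $L^2$ and
$O(N)$ from $\ell^\infty(L^\infty)$ to $L^\infty$. Interpolate.
\end{proof}

\begin{lem}[Stationary phase; see {\cite[\S1.1]{SoB}}]\label{sp}
Let $\gamma$ be smooth with $\gamma''>0$ on a compact interval $X$, let
$\beta$ be smooth and supported in the interior of $X$, and let $\Omega$
be a compact interval in the interior of $\gamma'(X)$. For
$\omega\in\Omega$ put $L(\omega)=\omega x-\gamma(x)$, where
$\gamma'(x)=\omega$. Then for $r\ge1$,
\[
\int e^{ir(\omega x-\gamma(x))}\beta(x)\,dx=e^{irL(\omega)}A(\omega,r),
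\qquad|\partial_\omega^n\partial_r^lA(\omega,r)|\le C_{n,l}\,r^{-1/2-l}.
\]
The constants are uniform over any family of such $\gamma$ which is
compact in $C^\infty(X)$.
\end{lem}

The core of the article is the following estimate, which is proved in
Sections 3 and 4.

\begin{thm}\label{L4}
Let $h$ be smooth and real on $J\times[1,2]$, and let $b$ be smooth on
$\R^2\times[1,2]$ and supported in $J\times J\times[1,2]$. Suppose that
for $1\le t\le2$ and $\omega\in J$,
\[
\|h(\cdot,t)\|_{C^3}+\|b(\cdot,\cdot,t)\|_{C^2}\le B,\qquad
|\partial_t\partial_\omega^2h(\omega,t)|\ge\kappa>0 .
\]
For $\lambda\ge1$, let $T_t$ be the operator with multiplier
$e^{i\xi_2h(\omega,t)}\,b(\omega,\xi_2/\lambda,t)$. Then
\[
\int_1^2\|T_tf\|_4^4\,dt\le C_{J,B}\,\kappa^{-1}\lambda^{1-1/30}\|f\|_4^4 .
\]
\end{thm}

\subsection{The proof of Theorem \ref{plane}.}\label{main}

The case $p=\infty$ is trivial, so let $2<p<\infty$. Write
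$\delta_ty=(ty_1,t^dy_2)$.

\medskip\noindent\emph{Step 1: dyadic pieces of the curve.}
By a reflection in $y_1$ it suffices to treat the integral over $x>0$, and
by a linear change of $y_2$ we may assume $\phi(0)=1/d$. Take a
nonnegative $\beta\in C_0^\infty((1/2,2))$ with
$\sum_{k\in\Z}\beta(2^kx)=1$ for $x>0$. Put
\[
\gamma_k(x)=x^d\phi(2^{-k}x),\qquad
\int F\,d\mu_k=\int F(x,\gamma_k(x))\beta(x)\,dx .
\]
For a multiplier $\sigma$ let $M[\sigma]f=\sup_{t>0}|\sigma(\delta_tD)f|$.
Since $\delta_{2^{-k}}(x,\gamma_k(x))$ is the point of the original curve
with parameter $2^{-k}x$, we have, for $U=(-2^{-k_0},2^{-k_0})$,
\begin{equation}\label{sumk}
\M f\lesssim\sum_{k\ge k_0}2^{-k}M[\widehat{\mu_k}]\,|f| .
\end{equation}
It is therefore enough to prove that, for large $k_0$,
\begin{equation}\label{goal}
\|M[\widehat{\mu_k}]\|_{p\to p}\lesssim km,\qquad k\ge k_0 .
\end{equation}

Let $X=[2^{-5},2^5]$. As $k\to\infty$, $\gamma_k\to x^d/d$ in
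$C^\infty(X)$. So for $k\ge k_0$, Lemma \ref{sp} applies uniformly to
$\gamma_k$ with $\Omega=[2^{-2d},2^{2d}]$; call the resulting functions
$L_k$ and $A_k$. Moreover, $\gamma_k'([1/2,2])$ lies in a fixed compact
subset of $(2^{-d},2^d)$.

\medskip\noindent\emph{Step 2: dyadic frequencies.}
Take a real $\chi\in C_0^\infty((2^{-d-1},2^{d+1}))$ equal to $1$ on
$[2^{-d},2^d]$, and write
\[
\widehat{\mu_k}(\xi)=R_k(\xi)+\sum_{j\ge1}
\bigl(\sigma_{k,j}(\xi)+\overline{\sigma_{k,j}(-\xi)}\bigr),\qquad
\sigma_{k,j}(\xi)=\widehat{\mu_k}(\xi)\chi(\omega)\beta(2^{-j}\xi_2).
\]
Here $R_k$ is $\widehat{\mu_k}$ times a fixed function with bounded
derivatives. For large $\xi$ in the support of that function we have
$|\xi_1+\xi_2\gamma_k'(x)|\gtrsim|\xi|$ on $[1/2,2]$. By integration by
parts the $R_k$ form a bounded set of Schwartz functions, so their kernels
are
\begin{equation}\label{rem}
O\bigl((1+|y_1|)^{-2}(1+|y_2|)^{-2}\bigr).
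\end{equation}
Thus $M[R_k]$ is dominated by the composition of the Hardy--Littlewood
operators in $y_1$ and $y_2$. By conjugation, it remains to consider
$M[\sigma_{k,j}]$.

Let $M_{k,j}f=\sup_{1\le t\le2}|\sigma_{k,j}(\delta_tD)f|$ and
$J=[2^{-d-1},2^{2d}]$. For $2^l\le t\le2^{l+1}$ we have
$\sigma_{k,j}(\delta_tD)=\sigma_{k,j}(\delta_tD)P_l$, where $P_l$ has
multiplier $\chi_J(2^{dl-j}\xi_2)$. We bound the supremum over $l$ by an
$\ell^p$ sum, rescale by $\delta_{2^l}$ and use Lemma \ref{orth}(a):
\begin{equation}\label{loc}
\|M[\sigma_{k,j}]f\|_p^p\le\|M_{k,j}\|_{p\to p}^p\sum_{l\in\Z}\|P_lf\|_p^p
\lesssim\|M_{k,j}\|_{p\to p}^p\|f\|_p^p .
\end{equation}

\medskip\noindent\emph{Step 3: the phase and its curvature.}
Let $\lambda=2^j$ and $1\le t\le2$. By Lemma \ref{sp},
\begin{equation}\label{form}
\sigma_{k,j}(\delta_t\xi)=\lambda^{-1/2}e^{i\xi_2h(\omega,t)}
b(\omega,\xi_2/\lambda,t),
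\end{equation}
where
\[
h(\omega,t)=t^dL_k(t^{1-d}\omega),\qquad
b(\omega,\rho,t)=\lambda^{1/2}A_k(t^{1-d}\omega,\lambda t^d\rho)\,
\chi(t^{1-d}\omega)\beta(t^d\rho).
\]
The function $h$ is defined on $J\times[1,2]$, and $b$ is supported in
$J\times J\times[1,2]$. Both are bounded, with all their derivatives,
uniformly in $k$ and $j$. Applying $\lambda^{-1}\partial_t$ to
\eqref{form} gives a multiplier of the same form, with amplitude
$i\rho\,b\,\partial_th+\lambda^{-1}\partial_tb$.

Let $x\in X$ solve $\gamma_k'(x)=t^{1-d}\omega$. Then
$\partial_\omega^2h=t^{2-d}/\gamma_k''(x)$ and
$\partial_tx=(1-d)\gamma_k'(x)/(t\gamma_k''(x))$. Hence
\[
\partial_t\partial_\omega^2h=\frac{t^{1-d}\,W_k(x)}{\gamma_k''(x)^3},\qquad
W_k=(d-1)\gamma_k'\gamma_k'''-(d-2)(\gamma_k'')^2 .
\]
Put $\alpha=(d+m)\phi^{(m)}(0)/m!\ne0$. By \eqref{phi},
\[
\gamma_k'(x)=x^{d-1}+\alpha2^{-km}x^{d+m-1}+O(2^{-k(m+1)})
\quad\text{in }C^2(X).
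\]
Substituting this, we find
\[
W_k(x)=(d-1)m(m+1)\,\alpha\,2^{-km}x^{2d+m-4}+O(2^{-k(m+1)}).
\]
So, if $k_0$ is large, Theorem \ref{L4} applies with
$\kappa\approx2^{-km}$.

\medskip\noindent\emph{Step 4: summation.}
For $F\in C^1([1,2])$, $\Lambda\ge1$ and $n\in\{2,4\}$, the fundamental
theorem of calculus and Young's inequality give
\begin{equation}\label{sob}
\sup_{[1,2]}|F|^n\le\int_1^2\bigl(|F|^n+n|F|^{n-1}|F'|\bigr)
\lesssim\Lambda\int_1^2\bigl(|F|^n+|\Lambda^{-1}F'|^n\bigr).
\end{equation}
Apply this with $\Lambda=\lambda$ to $F(t)=\sigma_{k,j}(\delta_tD)f(y)$
and integrate in $y$. Plancherel's theorem for $n=2$ and Theorem \ref{L4}
for $n=4$ yield
\begin{equation}\label{24}
\|M_{k,j}\|_{2\to2}^2\lesssim1,\qquad
\|M_{k,j}\|_{4\to4}^4\lesssim
\lambda\cdot\lambda^{-2}\cdot2^{km}\lambda^{29/30}=2^{km-j/30}.
\end{equation}
Also $\|M_{k,j}\|_{\infty\to\infty}\le\|\sigma_{k,j}\|_*\lesssim1$, by
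Lemma \ref{bump} and because $\mu_k$ has bounded mass. Interpolating these
three bounds, we obtain
\[
\|M_{k,j}\|_{p\to p}\lesssim\min\{1,2^{km-j/30}\}^{\varepsilon},\qquad
\varepsilon=\min\{\tfrac12-\tfrac1p,\tfrac1p\}>0 .
\]
The sum over $j\ge1$ is $O(km)$. Together with \eqref{loc} this proves
\eqref{goal}, and hence Theorem \ref{plane}.\qed

\section{The model operator.}

Let $q(\xi)=\xi_1^2/\xi_2=\xi_2\omega^2$.

\begin{prop}\label{model}
If $\hat g$ is supported in $\{\xi:|\omega|\le2,\ \xi_2\in J\}$, then for
$S\ge1$,
\[
\int_{-S}^S\|e^{isq(D)}g\|_4^4\,ds\le C_J\,S^{2-1/10}\|g\|_4^4 .
\]
\end{prop}

This is a weak form of local smoothing for the wave equation. Better
exponents are known \cite{MSS1,GWZ}, but any exponent below $2$ serves our
purpose. The proof rests on the next lemma, which replaces the factor
$N^2$ of Lemma \ref{orth}(b) by $N$ on a thin slice of the cone
$\tau=q(\xi)$.

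\begin{lem}\label{bi}
Let $K\ge1$ be an integer, $r_0\in J$, $\omega_0\in\R$ and $\theta>0$. For
$1\le j\le K$, let $F_j\in\mathcal S(\R^3)$ have Fourier support in the
set of $(\xi,\tau)$ with
\[
\xi_2\in J,\qquad|\xi_2-r_0|\le2/K,\qquad
|\omega-\omega_0-j\theta|\le\theta,\qquad|\tau-q(\xi)|\le\theta^2 .
\]
Then $\|\sum_jF_j\|_4^4\le C_J\,K\sum_j\|F_j\|_4^4$.
\end{lem}

\begin{proof}
Use the linear coordinates
\[
\bigl(-\theta^{-1}(\xi_1+\omega_0\xi_2),\ \ \xi_2,\ \
\theta^{-2}(\tau+2\omega_0\xi_1+\omega_0^2\xi_2)\bigr).
\]
With $r=\xi_2$ and $u=(\omega-\omega_0)/\theta$, a point in the support of
$\widehat{F_j}$ becomes $(ru,\,r,\,ru^2+O(1))$, where $|r-r_0|\le2/K$ and
$|u-j|\le1$. A point $z$ in the Fourier support of $F_jF_{j'}$ is a sum of
two such points. The identity
\[
(r+r')(ru^2+r'u'^2)-(ru+r'u')^2=rr'(u-u')^2
\]
shows that $z_2z_3-z_1^2=rr'(u-u')^2+O(1)$. The numbers $r$, $r'$ and
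$\sqrt{rr'}$ lie within $2/K$ of $r_0$, and $|u|,|u'|\le K+1$. Therefore
\[
z_1=r_0(j+j')+O(1),\qquad|z_2z_3-z_1^2|^{1/2}=r_0|j-j'|+O(1).
\]
So a given $z$ arises from only $O(1)$ pairs $(j,j')$. By Plancherel's
theorem and the Cauchy--Schwarz inequality,
\[
\Bigl\|\sum_jF_j\Bigr\|_4^4=\Bigl\|\sum_{j,j'}F_jF_{j'}\Bigr\|_2^2
\lesssim\sum_{j,j'}\|F_jF_{j'}\|_2^2
\le\Bigl(\sum_j\|F_j\|_4^2\Bigr)^2\le K\sum_j\|F_j\|_4^4.\qedhere
\]
\end{proof}

Passing to a thin slice costs a factor $K^4$, but it is done only once,
whereas each use of the lemma saves a factor $K$. We therefore use it
five times.

\begin{proof}[Proof of Proposition \ref{model}]
Enlarging $S$ by a bounded factor, we may assume that $S=K^{10}$ with $K$
an integer. The function $g$ is the sum of $O(K)$ functions
$\psi(KD_2-n)g$, each of $L^4$ norm $O(\|g\|_4)$. Since
$K^4\cdot K^5S=S^{2-1/10}$, it suffices to prove
\begin{equation}\label{slice}
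\int_{-S}^S\|e^{isq(D)}g\|_4^4\,ds\lesssim K^5S\,\|g\|_4^4
\end{equation}
under the extra assumption that $|\xi_2-r_0|\le2/K$ on the support of
$\hat g$, for some $r_0\in J$.

Choose $w\in\mathcal S(\R)$ with $|w|\ge1$ on $[-1,1]$ and $\hat w$
supported in $[-1,1]$. For $|\nu|\le2K^5$ put
\[
\widehat{g_\nu}(\xi)=\psi(K^5\omega-\nu)\chi_J(\xi_2)\hat g(\xi),\qquad
H_\nu(y,s)=w(s/S)\,e^{isq(D)}g_\nu(y),
\]
and put $H_\nu=0$ for other $\nu$. Then $g=\sum_\nu g_\nu$, and on the
Fourier support of $H_\nu$ we have $|\omega-\nu K^{-5}|\le K^{-5}$ and
$|\tau-q(\xi)|\le K^{-10}$.

Let $0\le i\le4$. Divide a block $\{\nu_0+1,\dots,\nu_0+K^{i+1}\}$ of
integers into $K$ consecutive blocks of length $K^i$, and let $F_j$ be the
sum of the $H_\nu$ over the $j$-th of them. These functions satisfy the
hypotheses of Lemma \ref{bi} with $\omega_0=\nu_0K^{-5}$ and
$\theta=K^{i-5}$. The range of $\nu$ is covered by five blocks of length
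$K^5$. Applying the lemma for $i=4,3,2,1,0$ in turn, we get
\begin{equation}\label{five}
\int_{-S}^S\|e^{isq(D)}g\|_4^4\,ds\le
\Bigl\|\sum_\nu H_\nu\Bigr\|_{L^4(\R^3)}^4
\lesssim K^5\sum_\nu\|H_\nu\|_{L^4(\R^3)}^4 .
\end{equation}

With $u=K^5\omega-\nu$, the function $q(\xi)-\xi_2u^2/S$ is linear in
$\xi$. So, up to a translation, $e^{isq(D)}$ acts on $g_\nu$ by the
multiplier $\tilde\psi(u)\chi_J(\xi_2)e^{i(s/S)\xi_2u^2}$. By Lemma
\ref{bump},
\[
\|e^{isq(D)}g_\nu\|_4\lesssim(1+|s|/S)^2\|g_\nu\|_4,\qquad\text{and so}\qquad
\|H_\nu\|_{L^4(\R^3)}^4\lesssim S\|g_\nu\|_4^4 .
\]
Finally, $\sum_\nu\|g_\nu\|_4^4\lesssim\|g\|_4^4$ by Lemmas \ref{bump} and
\ref{orth}(a). Thus \eqref{five} implies \eqref{slice}.
\end{proof}

\section{General phases with small cinematic curvature.}

We now prove Theorem \ref{L4}. Let $N=\lceil\lambda^{1/3}\rceil$ and
$\theta=|J|/N\approx\lambda^{-1/3}$. Let
$\omega_\nu=\min J+\nu\theta$ for $0\le\nu\le N$, and put
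$u_\nu=(\omega-\omega_\nu)/\theta$. Then $\sum_{\nu=0}^N\psi(u_\nu)=1$ for
$\omega\in J$. Let $Z_\nu$ be the linear map \eqref{Z} with center
$\omega_\nu$, so that
$\xi_2(\omega-\omega_\nu)^2=\lambda\theta^2q(Z_\nu\xi)$.

Expand $h(\cdot,t)$ to second order at $\omega_\nu$. Since
$\xi_2\omega=-\xi_1$, the terms of order zero and one contribute a linear
function of $\xi$. Hence, for $\omega\in J$,
\[
\xi_2h(\omega,t)=v_\nu(t)\cdot\xi+s_\nu(t)\,q(Z_\nu\xi)
+\xi_2E_\nu(\omega,t),\qquad
s_\nu(t)=\tfrac12\lambda\theta^2\,\partial_\omega^2h(\omega_\nu,t),
\]
where $v_\nu(t)\in\R^2$ and
$|\partial_\omega^nE_\nu|\lesssim|\omega-\omega_\nu|^{3-n}$ for
$n=0,1,2$. Accordingly,
\[
T_tf=\sum_{\nu=0}^N\sigma_{\nu,t}(D)\,e^{is_\nu(t)q(Z_\nu D)}f_\nu ,
\]
where
\[
\widehat{f_\nu}=\tilde\psi(u_\nu)\chi_J(\xi_2/\lambda)\hat f,\qquad
\sigma_{\nu,t}(\xi)=e^{iv_\nu(t)\cdot\xi}\,G_{\nu,t}(u_\nu,\xi_2/\lambda),
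\]
\[
G_{\nu,t}(u,\rho)=\psi(u)\,b(\omega_\nu+\theta u,\rho,t)\,
e^{i\lambda\rho E_\nu(\omega_\nu+\theta u,\,t)} .
\]
Because $\lambda\theta^3\lesssim1$, we have $\|G_{\nu,t}\|_{C^2}\lesssim1$,
and so $\|\sigma_{\nu,t}\|_*\lesssim1$ by Lemma \ref{bump}. For each fixed
$t$, Lemma \ref{orth}(b) now gives
\begin{equation}\label{fixed}
\|T_tf\|_4^4\lesssim\lambda^{2/3}\sum_\nu
\|e^{is_\nu(t)q(Z_\nu D)}f_\nu\|_4^4 .
\end{equation}

The $\nu$-th term depends on $t$ only through $s_\nu(t)$. By hypothesis,
$s_\nu$ is monotone, $|s_\nu'|\gtrsim\kappa\lambda^{1/3}$, and
$|s_\nu|\le S$ for some $S\ge1$ with $S\approx\lambda^{1/3}$. In the
variable $\zeta=Z_\nu\xi$, the function $\widehat{f_\nu}$ is supported
where $|\omega(\zeta)|\le2$ and $\zeta_2\in\operatorname{supp}\chi_J$. We
substitute $s=s_\nu(t)$ and then, after this linear change of variables,
apply Proposition \ref{model} with an interval containing
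$\operatorname{supp}\chi_J$:
\begin{align*}
\int_1^2\|e^{is_\nu(t)q(Z_\nu D)}f_\nu\|_4^4\,dt
&\lesssim\frac1{\kappa S}\int_{-S}^S\|e^{isq(Z_\nu D)}f_\nu\|_4^4\,ds\\
&\lesssim\kappa^{-1}S^{9/10}\|f_\nu\|_4^4
\approx\kappa^{-1}\lambda^{3/10}\|f_\nu\|_4^4 .
\end{align*}
By Lemmas \ref{bump} and \ref{orth}(a),
$\sum_\nu\|f_\nu\|_4^4\lesssim\|f\|_4^4$. Since
$\frac23+\frac3{10}=1-\frac1{30}$, integrating \eqref{fixed} in $t$ proves
Theorem \ref{L4}.\qed

\medskip
The proof of Theorem \ref{plane} is now complete.

\section{Nonisotropic dilations of hypersurfaces in $\R^3$.}

We turn to Theorem \ref{space}. Replacing $t$ by $t^{1/a_2}$, we may take
$a_2=1$ and $a_3=d$. We may also assume that $|\eta|\le1$ and that $\eta$
is supported in $[-1,1]\times U$. Let $\mathcal H$ be the
Hardy--Littlewood operator in $y_1$. Integrating first in $x_1$, we see
that the maximal function in Theorem \ref{space} is at most
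\[
2\sup_{t>0}\int_U(\mathcal Hf)
\bigl(y_1,\,y_2-tx,\,y_3-t^d(c+x^d\phi(x))\bigr)\,dx .
\]
For fixed $y_1$ this is a planar maximal function along the curve
$(x,c+x^d\phi(x))$. By Fubini's theorem and the boundedness of
$\mathcal H$, it suffices to bound that planar operator.

\subsection{Surfaces through the origin.}

If $c=0$, the required bound is Theorem \ref{plane}.

\subsection{Surfaces avoiding the origin.}

Let $c\ne0$ and $d<p<\infty$. We follow Section \ref{main}. The measure
$\mu_k$ is now translated by $(0,v)$, where $v=2^{kd}c$, so $R_k$ and
$\sigma_{k,j}$ acquire the factor $e^{-iv\xi_2}$. Put
$V=1+|v|\approx2^{kd}$.

In \eqref{form} the new factor is $e^{-ivt^d\xi_2}$. At each fixed $t$ it
is a translation and changes no Lebesgue norm. The amplitude remains
bounded in $C^2$ if we apply $(V\lambda)^{-1}\partial_t$ in place of
$\lambda^{-1}\partial_t$. So we use \eqref{sob} with $\Lambda=V\lambda$,
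which multiplies both right-hand sides in \eqref{24} by $V$. The
$L^\infty$ bound is unchanged. Therefore
$\sum_j\|M[\sigma_{k,j}]\|_{p\to p}\lesssim km\,V^{1/p}$.

In \eqref{rem} the second factor becomes $(1+|y_2-v|)^{-2}$. It has
integral $O(1)$, and it has an even majorant, decreasing in $|y_2|$, of
integral $O(V)$. Hence $M[R_k]$ has norm $O(1)$ on $L^\infty$ and $O(V)$
on $L^{p_0}$ for each $p_0>1$. Choose $1<p_0<p/d$. By interpolation
$\|M[R_k]\|_{p\to p}\lesssim V^{p_0/p}$. By \eqref{sumk}, the norm of the
planar operator is at most a constant times
\[
\sum_{k\ge k_0}2^{-k}\bigl(km\,2^{kd/p}+2^{kdp_0/p}\bigr)<\infty .
\]
This proves Theorem \ref{space}.\qed

\begin{thebibliography}{99}

\bibitem{BHS} D. Beltran, J. Hickman and C. D. Sogge, Variable coefficient
Wolff-type inequalities and sharp local smoothing estimates for wave
equations on manifolds, \emph{Anal. PDE} \textbf{13} (2020), 403--433.

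\bibitem{B} J. Bourgain, Averages in the plane over convex curves and
maximal operators, \emph{J. Analyse Math.} \textbf{47} (1986), 69--85.

\bibitem{BD} J. Bourgain and C. Demeter, The proof of the $l^2$ decoupling
conjecture, \emph{Ann. of Math.} \textbf{182} (2015), 351--389.

\bibitem{C} A. C\'ordoba, A note on Bochner--Riesz operators,
\emph{Duke Math. J.} \textbf{46} (1979), 505--511.

\bibitem{F} C. Fefferman, A note on spherical summation multipliers,
\emph{Israel J. Math.} \textbf{15} (1973), 44--52.

\bibitem{GLMX} C. Gao, B. Liu, C. Miao and Y. Xi, Improved local smoothing
estimate for the wave equation in higher dimensions, arXiv:2108.06870.

\bibitem{GHLR} S. Guo, J. Hickman, V. Lie and J. Roos, Maximal operators
and Hilbert transforms along variable non-flat homogeneous curves,
\emph{Proc. Lond. Math. Soc.} \textbf{115} (2017), 177--219.

\bibitem{GWZ} L. Guth, H. Wang and R. Zhang, A sharp square function
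estimate for the cone in $\R^3$, \emph{Ann. of Math.} \textbf{192} (2020),
551--581.

\bibitem{I} A. Iosevich, Maximal operators associated to families of flat
curves in the plane, \emph{Duke Math. J.} \textbf{76} (1994), 633--644.

\bibitem{K} D. T. Kung, \emph{Local smoothing phenomena for operators
failing the cinematic curvature condition}, Ph.D. thesis, 2000.

\bibitem{Li} W. Li, Maximal functions associated with nonisotropic
dilations of hypersurfaces in $\R^3$, \emph{J. Math. Pures Appl.}
\textbf{113} (2018), 70--140; arXiv:1602.08241.

\bibitem{LW} W. Li and H. Wang, $L^p\to L^q$ estimates for maximal
functions associated with nonisotropic dilations of hypersurfaces in
$\R^3$, arXiv:2006.14379.

\bibitem{LWZ} W. Li, H. Wang and Y. Zhai, Sparse domination and
$L^p\to L^q$ estimates for maximal functions associated with curvature,
arXiv:2202.09944.

\bibitem{MSS1} G. Mockenhaupt, A. Seeger and C. D. Sogge, Wave front sets,
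local smoothing and Bourgain's circular maximal theorem,
\emph{Ann. of Math.} \textbf{136} (1992), 207--218.

\bibitem{MSS2} G. Mockenhaupt, A. Seeger and C. D. Sogge, Local smoothing
of Fourier integral operators and Carleson--Sj\"olin estimates,
\emph{J. Amer. Math. Soc.} \textbf{6} (1993), 65--130.

\bibitem{NRW} A. Nagel, N. Rivi\`ere and S. Wainger, A maximal function
associated to the curve $(t,t^2)$, \emph{Proc. Nat. Acad. Sci. U.S.A.}
\textbf{73} (1976), 1416--1417.

\bibitem{PS} M. Pramanik and A. Seeger, $L^p$ regularity of averages over
curves and bounds for associated maximal operators, \emph{Amer. J. Math.}
\textbf{129} (2007), 61--103.

\bibitem{So} C. D. Sogge, Propagation of singularities and maximal
functions in the plane, \emph{Invent. Math.} \textbf{104} (1991),
349--376.

\bibitem{SoB} C. D. Sogge, \emph{Fourier Integrals in Classical Analysis},
Cambridge University Press, 1993.

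\bibitem{St} E. M. Stein, Maximal functions. I. Spherical means,
\emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{73} (1976), 2174--2175.

\bibitem{W} T. Wolff, Local smoothing type estimates on $L^p$ for large
$p$, \emph{Geom. Funct. Anal.} \textbf{10} (2000), 1237--1288.

\end{thebibliography}
\end{document}
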